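# Effective resistance controls the Temperleyan dimer height

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every finite planar network, the variance of the Temperleyan double-dimer height is at most $5+15\sqrt{RR^*}$, where $R$ and $R^*$ are the primal and dual effective resistances to the boundary. The height is therefore localised whenever a planar network and its dual are transient, with no assumption on degrees, weights or isoperimetry. For networks of bounded geometry we prove a matching lower bound, so the variance stays bounded if and only if the network is transient. In the transient case of this class, every limit of Temperley boundary conditions is extremal. These results strengthen the variance and extremality statements in parts (5) and (3) of the main theorem of Z. Li [Li].

## 1. Setting and results

### The model

Let $H$ be a finite connected graph embedded in the sphere, with conductances $c(e)>0$. Loops and multiple edges are allowed. The dual $H^*$ has conductances $1/c(e)$. We write $R_H$ for effective resistance.

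The superposition of $H$ and $H^*$ is bipartite. Its black vertices are the vertices and faces of $H$, and it has a white vertex $w_e$ on each edge $e$. The halves of $e$ have weight $c(e)$ and the halves of $e^*$ have weight $1$. The weights $\nu$ of [Li] give the same model with $c(e)=\nu(e)/\nu(e^*)$. The faces of the superposition are the *corners* $f=(v,u)$, where $v$ is a vertex of $H$ and $u$ is an incident face.

Fix a root corner $f_0=(v_0,u_0)$ and delete $v_0$ and $u_0$. Let $M_1,M_2$ be independent weighted perfect matchings of the remaining graph. Orient edges from black to white, so that $M_1-M_2$ is a sum of disjoint oriented cycles.

The *height* $h(f)$ is the winding number of $M_1-M_2$ about $f$, normalised by $h(f_0)=0$. Let $N(f)$ count the cycles separating $f$ from $f_0$. Given $M_1\cup M_2$, the orientations of the cycles are independent and uniform. Hence
$$|h(f)|\le N(f),\qquad \operatorname{Var}h(f)=\mathbb E N(f),\qquad \mathbb E e^{th(f)}=\mathbb E(\cosh t)^{N(f)}. \tag{1}$$

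Now let $G$ be an infinite, connected, locally finite network, properly embedded in the plane with finite faces. A *domain* is a finite connected subgraph $D$ whose bounded faces are faces of $G$. Let $u_0$ be its outer face and $\partial D$ the set of vertices on that face. We use both boundary conditions of [Li]:

- *Temperley:* $H=D$, and $v_0\in\partial D$ is arbitrary.
- *Two-corner:* $H$ is obtained from $D$ by contracting a boundary arc to the vertex $v_0$.

The roles of $G$ and $G^*$ may be exchanged. We consider corners $f=(v,u)$ with $v\in D\setminus\partial D$, and put $R_D(v)=R_G(v,\partial D)$.

We say $G$ has *bounded geometry* if it is simple and 3-connected, its vertex and face degrees are at most some $\Delta$, and its conductances lie in $[1/\Delta,\Delta]$.

### Previous results

Li [Li, Theorem 1.1] considers transient 3-connected graphs of bounded degree. Part (5) gives finite variance for unit weights, under a uniform isoperimetric inequality of dimension $d>8$ on the approximating graphs. Part (3) gives extremality of the Temperley limit under an extra hypothesis, which provides a finite-energy flow to the limiting position of the root.

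Ray [Ra] treats unweighted transient triangulations of bounded degree with Temperley boundary conditions. He shows that, when the root converges in the circle packing, the measures converge and the limiting height is almost surely finite. Under nonamenability he obtains a doubly exponential tail, which is stronger than our tail bound in that class. For reversible random nonamenable triangulations and almost every limiting root, he also excludes bi-infinite double-dimer paths.

Logarithmic fluctuations are known on the square lattice [K1] and on graphs whose random walk converges to Brownian motion and satisfies crossing estimates [BLR].

### New results

Let $\partial$ be the set of vertices of $H$ incident to $u_0$, and $\partial^*$ the set of faces incident to $v_0$.

**Theorem A.** *For any finite plane network, any root and any corner $f=(v,u)$, put*
$$\ell=\sqrt{R_H(v,\partial)\,R_{H^*}(u,\partial^*)}.$$
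*Then, for all real $t$,*
$$\mathbb E e^{th(f)}\le e^{3|t|}\cosh\big(16\,\ell\sinh(t/2)\big). \tag{2}$$
*Consequently, for every integer $k\ge1$,*
$$\operatorname{Var}h(f)=\mathbb EN(f)\le 5+15\ell,\qquad \mathbb P\big(N(f)\ge k+3\big)\le 8\,(16\ell/k)^{2k}. \tag{3}$$

**Corollary B.** *For every domain and either boundary condition,*
$$\ell\le\sqrt{R_G(v,\infty)R_{G^*}(u,\infty)}.$$
*If $G$ has vertex degrees at most $\Delta$ and conductances in $[1/\Delta,\Delta]$, then also $\ell\le 2\Delta^2R_D(v)\le2\Delta^2R_G(v,\infty)$.*

*Suppose that $G$ and $G^*$ are both transient, or that $G$ is transient and satisfies these bounds. Then the heights are tight along every exhaustion. In every subsequential limit, $h(f)$ and the number of cycles surrounding $f$ have all exponential moments.*

In particular, Li's finite-variance statement holds under the standing assumptions of that paper alone.

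**Theorem C.** *If $G$ has bounded geometry, there is $C=C(\Delta)$ such that, for every domain and either boundary condition,*
$$C^{-1}R_D(v)-C\le \operatorname{Var}h(f)\le CR_D(v)+C.$$
*Along any exhaustion, the variance is therefore bounded if $G$ is transient and tends to infinity if $G$ is recurrent. In the recurrent case $h(f)/\sqrt{\operatorname{Var}h(f)}$ converges in law to a standard Gaussian.*

This also shows that the linear dependence on $\ell$ in (3) is optimal.

**Theorem D.** *Let $G$ be transient with bounded geometry. For any exhaustion and any choice of roots, every subsequential limit of the Temperley dimer measures is tail-trivial, and hence is an extremal Gibbs measure.*

We make no claim about bi-infinite double-dimer paths or about parts (1), (2) and (4) of Li's theorem. No result of [Li] is used. Standard facts on electrical networks and Wilson's algorithm are in [LP].

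## 2. Heights and tree paths

Temperley's bijection [KPW] identifies matchings with spanning trees $T$ of $H$, weighted by $c(T)=\prod_{e\in T}c(e)$. A vertex $x\neq v_0$ is matched to the first edge of its tree path $\gamma_x$ to $v_0$. A face is matched to the first edge of its path to $u_0$ in the dual tree.

We view paths as 1-chains. For a closed chain $\sigma$ in $H$, let $W_\sigma$ be its winding number on faces, with $W_\sigma(u_0)=0$. When an oriented edge is crossed from right to left, $W_\sigma$ increases by the coefficient of that edge in $\sigma$.

The next lemma is a topological form of the height–winding relation of [KPW]. Superscripts refer to the trees $T_1,T_2$ of $M_1,M_2$.

**Lemma 1.** $h(v,u)=W_{\gamma_v^1-\gamma_v^2}(u)$.

*Proof.* Call the right side $g(v,u)$. Both sides vanish at $f_0$, so it suffices to compare increments.

The simple path $\gamma_v^i$ uses an edge $e$ at $v$ exactly when $vw_e\in M_i$, and then it leaves $v$ along $e$. So $g$ and $h$ have the same increment across $vw_e$.

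Now let $e$ run from $v'$ to $v$ with $u$ on its left, and put $\sigma_i=e+\gamma_v^i-\gamma_{v'}^i$. Then
$$g(v,u)-g(v',u)=W_{\sigma_1}(u)-W_{\sigma_2}(u).$$
If $e\in T_i$, then $\sigma_i=0$. Otherwise $\sigma_i$ is the fundamental cycle of $e$, which the dual tree crosses only at $e^*$. In both cases $W_{\sigma_i}(u)=\mathbf 1\{uw_e\in M_i\}$. The corner $(v,u)$ lies to the left of $u\to w_e$, so the increments agree again. ∎

## 3. An inequality for spanning trees

This section does not use planarity. Let $H$ be a finite connected network with distinct vertices $a,b$. Let $\alpha$ be a real antisymmetric function on oriented edges, extended additively to paths. Put
$$R=R_H(a,b),\qquad \mathcal E=\sum_ec(e)\alpha(e)^2.$$
Call a simple cycle $\sigma$ *active* if $\alpha(\sigma)\ne0$. Assume:

- **(i)** Every active cycle shares a vertex with every path from $a$ to $b$.
- **(ii)** Every simple cycle satisfies $|\alpha(\sigma)|\le1$.

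**Proposition 2.** *Let $Y=\alpha(\gamma)$, where $\gamma$ is the path from $a$ to $b$ in the weighted spanning tree. For real $t$,*
$$\mathbb Ee^{tY}\,\mathbb Ee^{-tY}\le\cosh\big(16\sqrt{R\mathcal E}\,\sinh(t/2)\big).$$

For a vertex set $S$, an *$S$-forest* is a spanning subgraph in which each component is either a tree containing exactly one vertex of $S$, or a unicyclic graph disjoint from $S$. For $t\in\mathbb C$ define
$$(L_tg)(x)=\sum_{e:\,e^-=x}c(e)\big(g(x)-e^{t\alpha(e)}g(e^+)\big).$$
Let $P_S(t)$ be the determinant of $L_t$ with the rows and columns in $S$ deleted. Forman's theorem [Fo, K2] states that
$$P_S(t)=\sum_{S\text{-forests }F}c(F)\prod_{\text{cycles }\sigma\subset F}\big(2-2\cosh (t\alpha(\sigma))\big). \tag{4}$$

Define
$$Z_k(S)=\sum_{\substack{S\text{-forests }F\\ \text{with }k\text{ cycles}}}c(F)\prod_{\sigma\subset F}\alpha(\sigma)^2.$$
Let $Z$ be the total weight of spanning trees. Then $Z_0(\varnothing)=0$ and $Z_0(\{a\})=Z_0(\{b\})=Z$. Kirchhoff's formula gives $Z_0(\{a,b\})=RZ$.

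**Lemma 3.** *Under (i), we have $Z_1(\varnothing)\le\mathcal EZ$, and $Z_1(S)\le R\mathcal E\,Z_0(S)$ for nonempty $S\subset\{a,b\}$.*

*Proof.* The first bound holds for any $\alpha$; compare [KKW]. Take the matrix with rows indexed by edges and with columns $\sqrt c\,\alpha$ and $\sqrt c\,d\mathbf 1_x$ for $x\neq b$, where $d$ is the gradient.

Its maximal minor on an edge set $U$ vanishes unless $U$ is connected and spanning. In that case $U$ has one cycle $\sigma$, and the minor is $\pm\sqrt{c(U)}\,\alpha(\sigma)$. By Cauchy–Binet, the Gram determinant is $Z_1(\varnothing)$. The gradient columns have Gram determinant $Z$, and the remaining column has squared norm $\mathcal E$. Thus $Z_1(\varnothing)\le \mathcal EZ$.

In a $\{b\}$-forest whose only cycle is active, (i) forces $a$ into the unicyclic component. Identifying $a$ with $b$ therefore gives a connected spanning subgraph with the same unique cycle. The first bound, applied to the identified network, gives $Z_1(\{b\})\le\mathcal E\,RZ$. The case $S=\{a\}$ is symmetric.

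For real $\theta$, the matrix $L_{i\theta}$ is Hermitian, with quadratic form
$$Q_\theta(g)=\sum_ec(e)\,|g(e^-)-e^{i\theta\alpha(e)}g(e^+)|^2\ge Q_0(|g|).$$
By the Schur complement formula and Dirichlet's principle,
$$\frac{P_{\{b\}}(i\theta)}{P_{\{a,b\}}(i\theta)}=\min\{Q_\theta(g):g(a)=1,\ g(b)=0\}\ge\frac1R,$$
with equality at $\theta=0$. By (4), $P_S(i\theta)=Z_0(S)+\theta^2Z_1(S)+O(\theta^4)$. Hence
$$Z_1(\{a,b\})\le RZ_1(\{b\})\le R\mathcal E\,Z_0(\{a,b\}).\qquad∎$$

The key step is to condition on every second cycle. This cuts the network into pieces in series, which must share the total resistance and the total energy.

**Lemma 4.** *Let $S\subset\{a,b\}$ and $k\ge2$. Put $m=\lceil k/2\rceil$ and $p=\lfloor k/2\rfloor$. Then*
$$Z_k(S)\le(R\mathcal E/m^2)^m\,Z_p(S).$$

*Proof.* Only forests whose cycles are all active contribute. Contract each cycle of such a forest to a vertex. By (i), the resulting vertices lie on every path from $a$ to $b$, so they occur in the same order on all simple such paths. Number the cycles $\sigma_1,\dots,\sigma_k$ in this order. Only $\sigma_1$ can contain $a$, and only $\sigma_k$ can contain $b$.

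Fix a possible value of the even cycles $\sigma_2,\dots,\sigma_{2p}$. Contract only these, to vertices $d_1,\dots,d_p$, and call the resulting network $H'$. Put $d_0=a$ and $d_{p+1}=b$.

Since every $a$–$b$ path visits each $d_j$, we can write $H'=H_0\cup\dots\cup H_p$ as a series of edge-disjoint connected networks. Here $H_j$ contains $d_j$ and $d_{j+1}$, we have $H_{j-1}\cap H_j=\{d_j\}$, and nonconsecutive pieces are disjoint. If $d_p=b$, which requires $k$ even, take $H_p$ to be one vertex.

Let $R_j=R_{H_j}(d_j,d_{j+1})$, and let $\mathcal E_j$ be the energy of $\alpha$ on $H_j$. The series law and Rayleigh monotonicity give
$$\sum_jR_j=R_{H'}(a,b)\le R,\qquad \sum_j\mathcal E_j\le\mathcal E. \tag{5}$$

For $j<m$, condition (i) holds in $(H_j,d_j,d_{j+1})$. Indeed, an active cycle avoiding both terminals is an active cycle of $H$, and so meets every $a$–$b$ path of $H'$.

Put $S_j=(S\cup\{d_1,\dots,d_p\})\cap\{d_j,d_{j+1}\}$, which is nonempty. An $S$-forest containing the fixed cycles is the same as a choice of an $S_j$-forest in each $H_j$. In the forests we are counting, $\sigma_{2j+1}$ lies in $H_j$ for $j<m$. By Lemma 3, their total contribution to $Z_k(S)$ is at most
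$$\Big(\prod_{j<m}R_j\mathcal E_j\Big)\cdot\Big(\prod_{j=1}^pc(\sigma_{2j})\alpha(\sigma_{2j})^2\prod_{j=0}^pZ_0^{H_j}(S_j)\Big).$$

By (5) and the AM–GM inequality, the first factor is at most $(R\mathcal E/m^2)^m$. The second factor is the contribution to $Z_p(S)$ of the forests whose cycles are exactly the fixed ones. Now sum over the fixed cycles. ∎

*Proof of Proposition 2.* We claim that, for $S\subset\{a,b\}$,
$$Z_k(S)\le ZR^{|S|-1}\frac{(16R\mathcal E)^k}{(2k)!}. \tag{6}$$
This is clear for $k=0$ and follows from Lemma 3 for $k=1$. Lemma 4 gives the induction step, because $(2k)!/(2p)!$ is a product of $2m$ factors, each at most $4m$.

By (ii) and the power series of $\cosh$,
$$|2-2\cosh (t\alpha(\sigma))|\le4\alpha(\sigma)^2\sinh^2(t/2).$$
Put $x=8\sqrt{R\mathcal E}\sinh(t/2)$. Then (4) and (6) give
$$|P_S(t)|\le ZR^{|S|-1}\cosh x,\qquad |P_\varnothing(t)|\le ZR^{-1}(\cosh x-1). \tag{7}$$

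Expanding a cofactor over permutations gives
$$(\operatorname{adj}L_t)_{ab}=\sum_{\eta}c(\eta)e^{t\alpha(\eta)}P_{V(\eta)}(t),$$
where $\eta$ runs over simple paths from $a$ to $b$. By (i), no active cycle avoids $\eta$. So $P_{V(\eta)}(t)$ is the total weight of the completions of $\eta$ to a spanning tree, and $(\operatorname{adj}L_t)_{ab}=Z\,\mathbb Ee^{tY}$. Similarly, $(\operatorname{adj}L_t)_{ba}=Z\,\mathbb Ee^{-tY}$.

The Desnanot–Jacobi identity now reads
$$Z^2\,\mathbb Ee^{tY}\,\mathbb Ee^{-tY}=P_{\{a\}}P_{\{b\}}-P_\varnothing P_{\{a,b\}}.$$
By (7), the right side is at most $Z^2(2\cosh^2x-\cosh x)\le Z^2\cosh 2x$. ∎

## 4. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* The unit current in $H^*$ from $u$ to $\partial^*$ is acyclic. It is therefore the mean of a random simple dual path $\pi$ from $u$, stopped at its first face $u'\in\partial^*$. The path is trivial if $u\in\partial^*$.

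Let $\alpha(e)$ be the expected signed number of times $\pi$ crosses $e$ from left to right. Then $\mathcal E=R_{H^*}(u,\partial^*)$, and every closed chain satisfies
$$\alpha(\sigma)=W_\sigma(u)-\mathbb E_\pi W_\sigma(u'). \tag{8}$$

We also have
$$|\alpha(\eta)|\le1\quad\text{if $\eta$ is a simple cycle, or a simple path with both ends in $\partial$.} \tag{9}$$
To see this, close $\eta$, if necessary, by an arc inside $u_0$. Stop $\pi$ just after its last edge crossing, so that it avoids this arc. A curve crosses a Jordan curve algebraically at most once, which gives (9).

Take $\sigma=\gamma^1_v-\gamma^2_v$. As we go around $v_0$, the function $W_\sigma$ can jump only at the last edges of the two paths, once by $+1$ and once by $-1$. So $|W_\sigma|\le1$ on $\partial^*$. Lemma 1 and (8) give
$$|h(f)-\alpha(\gamma_v^1)+\alpha(\gamma_v^2)|\le1. \tag{10}$$
If $v\in\partial$, then (9) gives $|h(f)|\le3$, which proves (2). Assume now that $v\notin\partial$.

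Let $\hat H$ be $H$ with $\partial$ identified to one vertex $b$, and take $a=v$. Condition (ii) holds in $\hat H$ by (9). A cycle that avoids a path from $v$ to $b$ is a cycle of $H$ avoiding $\partial$. It has $u$, $v$, $u_0$, $v_0$ and all of $\partial^*$ on one side, so it is not active by (8). Thus (i) holds.

The weighted spanning trees of $\hat H$ and $H$ can be coupled so that $\hat T\subset T$. This is the Feder–Mihail domination; see [Ly, Theorem 6.2]. Let $\hat\gamma$ be the path in $\hat T$ from $v$ to $b$, and let $x\in\partial$ be its endpoint in $H$. Then $\gamma_v=\hat\gamma+\gamma_x$ as chains, and $|\alpha(\gamma_x)|\le1$ by (9).

Take two independent copies of this coupling. By (10),
$$|h(f)-\alpha(\hat\gamma^1)+\alpha(\hat\gamma^2)|\le3.$$
Proposition 2 now gives (2).

By (1), Jensen's inequality and (2) with $t=2$,
$$\mathbb EN(f)\le\frac{6+16\ell\sinh1}{\log\cosh2}\le5+15\ell.$$
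For $y=e^{t/2}\ge1$, Markov's inequality gives
$$\mathbb P(N(f)\ge k+3)\le(2/y^2)^{k+3}y^6e^{8\ell y}.$$
The tail bound in (3) is trivial if $k\le16\ell$. Otherwise take $y=k/(4\ell)$ and use $32e^2<256$. If $\ell=0$, let $y\to\infty$. ∎

*Proof of Corollary B.* We have $R_H(v,\partial)=R_D(v)\le R_G(v,\infty)$. The network $D^*$ is $G^*$ with all faces outside $D$ wired to $u_0$. Contracting a boundary arc deletes only dual edges with both ends in $\partial^*$. Hence
$$R_{H^*}(u,\partial^*)\le R_{D^*}(u,u_0)\le R_{G^*}(u,\infty).$$

For the second bound, write the unit current $i$ from $v$ to $\partial D$ as the mean of a random simple path that uses each edge $e$ with probability $|i(e)|$. The duals of the edges touching this path contain a simple path from $u$ to $u_0$. The mean of this dual path is a unit flow $\theta$ with
$$|\theta(e^*)|\le\sum_{e'\text{ sharing a vertex with }e}|i(e')|.$$
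Each sum has at most $2\Delta$ terms, and each $e'$ occurs in at most $2\Delta$ sums. Cauchy–Schwarz and Thomson's principle give $R_{D^*}(u,u_0)\le4\Delta^4R_D(v)$, as required.

The tail bound in (3) is now uniform along the exhaustion. It passes to subsequential limits, because having at least $k$ finite cycles around $f$ is an open event in the product topology. ∎

**Example (with general weights, transience of $G$ alone is not enough).** In the 7-regular triangulation, let $O_k$ be the cycle at distance $k$ from $v$, with $O_0=\{v\}$. Choose edges $e_k$ from $O_k$ to $O_{k+1}$ so that $e_{k-1}$ and $e_k$ meet $O_k$ at nearly opposite vertices. Give $e_k$ and the edges of $O_k$ conductance $\kappa_k>1$, and give all other edges conductance $1$. This network is transient.

If the $\kappa_k$ are large enough, Kirchhoff's formula shows that the spanning tree of any ball about $v$ avoids all unit edges with probability at least $1/2$. Given this event, $\gamma_v$ chooses a side of each interior $O_k$ independently, with probabilities in $[1/3,2/3]$. By Lemma 1, the height at $v$ is not tight.

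## 5. A Bernoulli decomposition

Let $X(M)$ be the winding number of $M-M_0$ about $f$, for a fixed matching $M_0$. Thus $h(f)=X(M_1)-X(M_2)$.

The following lemma is known: it is contained in Pylyavskyy's Theorem 1.1 in [Py], and related uses of total positivity appear in [KOS]. We include a short proof.

**Lemma 5.** *The variable $X$ is distributed as a constant plus a sum of independent Bernoulli variables. Consequently,*
$$\mathbb Ee^{th(f)}\le\exp\big((\cosh t-1)\operatorname{Var}h(f)\big). \tag{11}$$

*Proof.* We may choose $M_0$ to minimise the height at $f$. Let $\mathcal R$ be the set of faces of the dimer graph reachable from $f_0$ by crossing edges outside $M_0$ from right to left. The integer function
$$e\mapsto\mathbf 1_{M_0}(e)+\mathbf 1_{\mathcal R}(\text{left of }e)-\mathbf 1_{\mathcal R}(\text{right of }e)$$
is nonnegative and sums to $1$ at each vertex. So it is a matching, with height $\mathbf 1_{\mathcal R}(f)-1$ at $f$. By minimality, $f\in\mathcal R$.

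There is therefore a simple arc from $f_0$ to $f$ crossing edges $e_1,\dots,e_m\notin M_0$, all from right to left. Hence $X(M)=|M\cap\{e_1,\dots,e_m\}|$.

Delete these edges and cut the sphere along the arc to obtain a disc. Join the black end of $e_i$ to a new white boundary vertex $p_i$, with the weight of $e_i$. Join its white end, through a new black vertex, to a new white boundary vertex $q_i$, with unit weights. The boundary order is $q_m,\dots,q_1,p_1,\dots,p_m$.

For $|I|=|J|$, let $d(I,J)$ be the total weight of matchings that cover all inner vertices and exactly the boundary vertices $q_i$ ($i\notin I$) and $p_j$ ($j\in J$). Then $d(\varnothing,\varnothing)>0$, and $d(J,J)$ is the weight of the original matchings that use $e_j$ exactly for $j\in J$.

By the weighted form of [Sp, Theorem 3], these boundary partition functions are the maximal minors of a real $m\times2m$ matrix, with columns in boundary order. Reduce its first $m$ columns to the identity. Reversing the rows of the other block and alternating their signs gives a matrix $B$ with
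$$\det B_{I,J}=d(I,J)/d(\varnothing,\varnothing)\ge0.$$

A matrix whose minors are all nonnegative has only nonnegative real eigenvalues [Pi, Chapter 5]. Since $\mathbb Ez^X$ is proportional to $\sum_Jz^{|J|}\det B_{J,J}=\det(1+zB)$, the first claim follows. If $\beta_j$ are the Bernoulli parameters, then
$$\mathbb Ee^{th(f)}=\prod_j\big(1+2\beta_j(1-\beta_j)(\cosh t-1)\big),$$
which gives (11). ∎

## 6. Proof of Theorem C

The upper bound follows from Theorem A and Corollary B. Once the lower bound is known, the central limit theorem follows from Lemma 5 and Lindeberg's theorem.

For the lower bound we force the tree path to spiral in either direction, at a constant cost per scale. Inequality (11) converts these exponentially unlikely events into a variance bound. Constants $C$ depend only on $\Delta$ and may change from line to line.

### Geometry

The double circle packing draws $G$ with straight edges in the plane or in a disc, the latter exactly when $G$ is transient. The drawing is *good*: face angles are bounded away from $\pi$, and adjacent edges have comparable lengths [HN, Corollary 4.2].

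Translate and scale so that $v=0$ and the nearest other vertex is at distance $1$. Put $\langle z\rangle=\max(1,|z|)$. There are constants $K\ge2$ and $\varepsilon\in(0,1)$, depending only on $\Delta$, with the following properties.

- **(G1)** An edge at a vertex $x$ has length at most $K|x-y|$, for every other vertex $y$.
- **(G2)** Every closed face $P$ is convex, satisfies $(\operatorname{diam}P)^2\le K\operatorname{area}P$, and lies in a sector of angle $\pi-\varepsilon$ with apex $0$. Moreover $\langle z\rangle\le K\langle z'\rangle$ for $z,z'\in P$.
- **(G3)** Suppose that $x$ is a vertex, $B(x,Kr)$ is covered by faces, and $g\ge0$ is harmonic at all vertices of that ball. Then $g(y)\le Kg(y')$ for all vertices $y,y'\in B(x,r)$.

Properties (G1) and (G2) follow from [ABGN, Lemmas 2.2 and 2.4]. These say that a vertex outside an edge $e$ is at distance at least $|e|/C$ from it, and that a face containing $e$ has diameter comparable to $|e|$ and area comparable to $|e|^2$. The sector property is the angle condition if $0\in P$. Otherwise it follows from convexity and $\operatorname{diam}P\le C\operatorname{dist}(0,P)$. Property (G3) is the Harnack inequality [ABGN, Theorem 5.4 and Proposition 2.5]; see [Ch, §2] for whole-plane drawings.

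We also use a consequence of convexity.

- **(G4)** Let a segment, covered by faces, lie in a closed half-plane $\Pi$. The vertices in $\Pi$ of the faces meeting the segment are connected by edges of those faces lying in $\Pi$.

Indeed, the vertices in $\Pi$ of one such face form a nonempty arc of its boundary. Two faces sharing a point of the segment share a vertex in $\Pi$.

Let $\rho$ be the distance from $0$ to the outer face of $D$, and put $n=\log\langle\rho\rangle$. We first show that
$$R_D(v)\le C(1+n). \tag{12}$$

Follow a uniformly random ray from $0$ to a uniformly random radius in $[\langle\rho\rangle,2\langle\rho\rangle]$, and then follow the circle of that radius. Stop on reaching the outer face. This happens because that face is connected and unbounded. The faces met on the way contain a simple path from $v$ to $\partial D$.

A face $P$ is met with probability at most $C\operatorname{diam}P/\langle z\rangle$, for any $z\in P$. By Thomson's principle and (G2),
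$$R_D(v)\le C\int_{|z|\le C\langle\rho\rangle}\langle z\rangle^{-2}\,d^2z,$$
which gives (12). It remains to prove $\operatorname{Var}h(f)\ge n/C-C$ for large $n$.

### Forcing the walk along a path

**Lemma 6.** *Let $0<\delta<1$ and $0\in U\subset B(0,\rho)$. Let $\Gamma$ be a path in $G$ from $x$ to $0$ such that $B(z,\delta|z|)\subset U$ for every point $z\neq0$ of $\Gamma$. Then, with probability at least $e^{-C(\delta,\Delta) n}$, the walk from $x$ reaches $0$ using only edges contained in $U$.*

*Proof.* Let $g(y)$ be this probability for a walk started at $y$. Then $g(0)=1$, and $g(y)\ge\Delta^{-3}g(y')$ for every edge $yy'\subset U$.

For a vertex $y\ne0$ of $\Gamma$, put $r=\delta|y|/(2K^2)$. Suppose $B(y,r)$ contains another vertex. By (G1), all edges at vertices of $B(y,Kr)$ lie in $B(y,\delta|y|)$. So $g$ is harmonic in $B(y,Kr)$, and by (G3) its values in $B(y,r)$ agree up to a factor $K$. This conclusion is trivial if $B(y,r)$ contains no other vertex.

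The nonzero vertices of $\Gamma$ lie in $1\le|z|\le\rho$, so $C(\delta,\Delta)n$ of these balls cover them. Starting at $x$, jump to the last vertex of $\Gamma$ in the current ball, traverse one edge, and repeat. No ball is used twice, and each round loses a factor of at most $K\Delta^3$. ∎

### Two spirals

Put $r_1=\rho/(2K)$ and $r_2=r_1/(2K^2)$. By Wilson's algorithm, the reversal of $\gamma_v$ is the loop erasure of a walk $S$ on $H$ from $v_0$, stopped at $v$. Let $\tau_j$ be its first time at a vertex of $B(0,r_j)$. By (G2),
$$r_j/K\le|S_{\tau_j}|<r_j.$$

**Stage 1.** Let the walk run freely until $\tau_1$. Rotate the drawing so that $S_{\tau_1}$ is on the positive real axis.

**Stage 2.** Let $\mathcal B$ be the event that all edges traversed between $\tau_1$ and $\tau_2$ lie in the sector $\{|z|<\rho,\ |\arg z|\le2\pi/3\}$.

By (G4), there is a path from $S_{\tau_1}$ to $0$ in $\{\operatorname{Re}z\ge0,\ |z|\le Kr_1\}$. Lemma 6 with $\delta=1/2$ gives $\mathbb P(\mathcal B)\ge e^{-Cn}$.

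**Stage 3.** Define $\lambda$ by $\lambda\log(2K^2)=\varepsilon/2$, and put
$$\phi_\pm(r)=\pm\lambda\log^+\frac{r_2}{\langle r\rangle},\qquad U_\pm=\{re^{i(\phi_\pm(r)+\theta)}:0\le r<\rho,\ |\theta|<\pi\}.$$
Each $U_\pm$ is a disc slit along a spiral. On $\mathcal B$, the edges of Stage 2 lie in $|z|\ge r_2/K$, where $|\phi_\pm|\le\varepsilon/2$. So they lie in $U_+\cap U_-$.

Let $\mathcal B_\pm$ be the event that all edges traversed after $\tau_2$ lie in $U_\pm\cap B(0,2Kr_2)$. Let $\mathcal F$ be generated by $S[0,\tau_2]$. We claim that
$$\mathbb P(\mathcal B_\pm\mid\mathcal F)\ge e^{-Cn}\quad\text{on }\mathcal B. \tag{13}$$

To prove this, we build a path from $S_{\tau_2}$ to $0$ in two pieces.

First choose a half-plane $\Pi\subset\{|\arg z|\le2\pi/3\}$, bounded by a line through $0$, that contains both $S_{\tau_2}$ and the point $r_2$. The segment between these two points stays in $|z|\ge r_2/(2K)$. By (G4) and (G2), a path in $\Pi\cap\{r_2/(2K^2)\le|z|\le Kr_2\}$ joins $S_{\tau_2}$ to a face containing the point $r_2$. On this piece, $|\theta|\le2\pi/3+\varepsilon/2$.

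Then continue to $0$ along the boundaries of the faces meeting the spiral $\{re^{i\phi_\pm(r)}:0<r\le r_2\}$. By (G2), this piece has $|z|\le Kr_2$ and $|\theta|\le\pi-\varepsilon+\lambda\log K$.

Thus $|\theta|\le\pi-\varepsilon/2$ on the whole path. Lemma 6 applies with some $\delta=\delta(\Delta)$ and proves (13).

**Comparing the outcomes.** Fix $S[0,\tau_2]$ in $\mathcal B$, and let $\eta$ be the loop erasure of $S[0,\tau_1]$. Let $y$ be the first vertex along $\eta$ that is visited by $S[\tau_1,\tau_2]$.

Since $2Kr_2=r_1/K$, a continuation in $\mathcal B_\pm$ does not meet $\eta$. The final loop erasure therefore consists of $\eta$ up to $y$, followed by a path from $y$ to $0$ in $U_\pm$. The first part is the same for both signs.

On the second part, $\phi_\pm(r)+\theta$ is a continuous branch of the argument. It starts at the principal argument of $y$ for both signs, and ends within $\pi$ of $\pm\lambda\log r_2$. Near $0$, join the two paths by a small circular arc avoiding the face $u$. This shows that their difference winds $(\lambda/\pi)\log r_2+O(1)$ times about $u$, up to sign. The difference lies in $B(0,\rho)$, so it does not wind about $u_0$.

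By Lemma 1, for one fixed choice of sign, $X$ on one of the two events exceeds $X$ on the other by at least $\lambda n/\pi-C$. For $t>0$, Cauchy–Schwarz and (13) give
$$\mathbb Ee^{th(f)}=\mathbb Ee^{tX}\,\mathbb Ee^{-tX}\ge\Big(\mathbb E\sqrt{\mathbb E[e^{tX}\mid\mathcal F]\,\mathbb E[e^{-tX}\mid\mathcal F]}\Big)^2\ge e^{t(\lambda n/\pi-C)-Cn}.$$
Choose the constant $t$ so that $t\lambda/\pi\ge C+1$. Then (11) gives $\operatorname{Var}h(f)\ge n/C-C$. Together with (12), this proves Theorem C. ∎

## 7. Proof of Theorem D

The description of the limit by a boundary point follows an idea of Ray [Ra]. We derive it here for arbitrary exhaustions $D_n$ and arbitrary roots.

The dual $G^*$ has bounded geometry, and the double circle packing gives it a good drawing in the unit disc. The dual tree in $D_n^*$ is a wired spanning tree of $G^*$. We use three known facts.

1. The walk on $G^*$ converges almost surely to a point of the unit circle, and the law of this point has no atoms [ABGN].
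2. The wired spanning forest $F$ of $G^*$ is generated by Wilson's algorithm rooted at infinity, and is tail-trivial [BLPS].
3. Almost surely every component of $F$ has one end [HN].

**Locating the root.** Consider infinite paths in $G^*$ that converge to the circle. For large $n$, each has a first exit edge from $D_n$. Order these edges anticlockwise along the boundary of $D_n$, starting from the root corner, and write $\prec_n$ for the resulting order on paths.

If three paths have distinct limits, then for large $n$ their exit edges have the same cyclic order as their limits. To see this, choose $r<1$ such that the paths lie in disjoint sectors after their last visits to $|z|=r$. For large $n$, a boundary cycle of $D_n$ encloses the disc of radius $r$ and the paths up to those visits. The following pieces, up to exit, are disjoint crossings of an annulus, so they preserve cyclic order.

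Fix countably many reference paths whose limits are distinct and dense in the circle. Pass to a further subsequence along which $\prec_n$ stabilises on each pair of them. The limiting linear order is compatible with the cyclic order, so it is obtained by cutting the circle at a deterministic point $\xi$.

Now take any two paths with distinct limits other than $\xi$. Bracketing their limits by those of reference paths shows that their $\prec_n$-order is eventually the order of their limits, read from $\xi$.

**Identifying the limit.** Let $xy$ be an edge of $G^*$ with white vertex $w$. In finite volume, Temperley's bijection determines the partner of $w$ from the branches of the wired tree starting at $x$ and $y$:

- If $xy$ is in the tree, $w$ is matched to the endpoint whose branch uses this edge.
- Otherwise, if the branches merge before exiting, they form a cycle with $xy$. Then $w$ is matched to the adjacent vertex of $G$ outside this cycle.
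- Otherwise they form a crosscut with $xy$, and $w$ is matched to the adjacent vertex of $G$ on the side of the root. That side is determined by the $\prec_n$-order of the two branches.

Let $\Omega$ be the set of spanning forests of $G^*$ whose components are one-ended, with rays converging to distinct points other than $\xi$. The three facts give $\mathbb P(F\in\Omega)=1$. On $\Omega$, define $M_\xi(F)$ by the same rules, ordering the rays by their limits from $\xi$.

Run Wilson's algorithm in every $D_n^*$ and in $G^*$, with the same enumeration of vertices and the same independent walks. Almost surely the walks have distinct limits, all different from $\xi$. In particular, any two share only finitely many vertices.

By transience, the loop erasure of a stopped walk stabilises on each finite set. By induction, for large $n$, each of the first $j$ walks either hits the earlier branches at the same time in both algorithms, or misses them in both. In the latter case its branch leaves $D_n$ through the exit edge of the walk. The statement about $\prec_n$ therefore shows that the finite matchings converge almost surely, edge by edge, to $M_\xi(F)$.

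**Tail-triviality.** Suppose $F,F'\in\Omega$ differ in finitely many edges, and let $V_0$ be the set of endpoints of those edges. By one-endedness and local finiteness, only finitely many vertices have a ray meeting $V_0$ in $F$ or in $F'$. Every other vertex has the same ray in both forests. Hence $M_\xi(F)$ and $M_\xi(F')$ differ in finitely many edges.

Let $\mathcal A$ be a tail event for matchings. Saturate the Borel set $\{F\in\Omega:M_\xi(F)\in\mathcal A\}$ under all finite changes of edges. The result is a Borel tail event for edge configurations. By the previous paragraph, its intersection with $\Omega$ is the original set. Since $F$ is tail-trivial, $\mathbb P(M_\xi(F)\in\mathcal A)\in\{0,1\}$.

Finally, a local limit of finite-volume dimer measures is a Gibbs measure, and a tail-trivial Gibbs measure is extremal. ∎
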